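\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SEP}{\operatorname{SEP}}
\newcommand{\IDP}{\operatorname{IDP}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Pom}{\mathcal P(\omega)}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of a theorem of Fuchino and Geschke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchino and Geschke proved that the axiom SEP of Juh\'asz and Kunen does not
imply the $(\aleph_1,\aleph_0)$-ideal property of $\Pom$. We give a short proof
that uses no iterated forcing. A variant of Hechler's forcing adds a subset of
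$\omega$ for each vertex of a graph. The reals added by a set $X$ of vertices
form a $\sigma$-subalgebra of $\Pom$ exactly when every vertex outside $X$ has
only countably many neighbors in $X$. The theorem follows by applying this to
the graph of a ladder system on $\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

Juh\'asz and Kunen \cite{juku} isolated the axiom $\SEP$ as a weakening of CH
that remains true after Cohen reals are added to a model of CH. Like the
$(\aleph_1,\aleph_0)$-ideal property of Dow and Hart \cite{dow-hart}, it asks
for elementary submodels $M$ whose reals approximate all other reals well. The
first principle requires cofinally many suitable $M$ to do so, and the second
requires it of all of them. We use the formulations from \cite{fuge}.

\begin{defn}
Let $B$ be a subalgebra of a Boolean algebra $A$, and for $a\in A$ put
$B\rest a=\{b\in B:b\leq a\}$. We write $B\leq_\sigma A$ if each of the ideals
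$B\rest a$ has a countable cofinal subset. We write $B\leq_{sep}A$ if, in each
of these ideals, every uncountable set has an uncountable subset with an upper
bound in the ideal.
\end{defn}

By the pigeonhole principle, $\leq_\sigma$ is the stronger relation.

\begin{defn}
The class $\calM_\chi$ consists of those $M\prec\calH_\chi$ of size $\aleph_1$
for which every countable subset of $M$ is covered by a member of
$M\cap[M]^{\aleph_0}$. Let $A$ be a Boolean algebra.
\begin{enumerate}
\item $\SEP(A)$ holds if, for every sufficiently large regular $\chi$, the
models $M\in\calM_\chi$ with $A\cap M\leq_{sep}A$ are cofinal in
$[\calH_\chi]^{\aleph_1}$.
\item $\IDP(A)$, the $(\aleph_1,\aleph_0)$-ideal property, holds if, for every
sufficiently large regular $\chi$, we have $A\cap M\leq_\sigma A$ whenever
$A\in M\in\calM_\chi$.
\end{enumerate}
\end{defn}

Fuchino and Kunen asked independently whether the two properties coincide for
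$\Pom$. The answer is the main result of \cite{fuge} (Theorem 7.1 there; the
journal version is \cite{fuge2}).

\begin{thm}[Fuchino and Geschke]\label{main}
Every model of\/ {\rm ZFC\,+\,CH} has a c.c.c.\ forcing extension in which
$\SEP(\Pom)$ is true and $\IDP(\Pom)$ is false.
\end{thm}

The proof in \cite{fuge} uses a finite support iteration of two kinds of
forcing, guided by ladders on one half of a stationary splitting of
$\{\delta<\omega_2:\cf(\delta)=\omega_1\}$. Its hard part is to show that, over
suitable intermediate models, every real lies in a Cohen extension. This is
done by constructing a complete suborder of the iteration for each name and
identifying a quotient of it. A known lemma on Cohen extensions then yields the
$\sigma$-subalgebras, and elementary submodels are lifted from the ground
model.

We keep the stationary sets and the ladders of \cite{fuge}; ladders had been
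used in a similar way in \cite[Section 2]{fugesheso}. We replace the iteration
by Hechler's forcing for adding an almost disjoint family \cite{hechler}, with
almost disjointness required only along the edges of a graph. Then every set of
vertices gives a complete suborder, and one amalgamation lemma determines which
of the intermediate models give $\sigma$-subalgebras (Theorem
\ref{criterion}).

Several ingredients have precedents. For disjoint unions of complete graphs the
forcing appears in Blass \cite[Section 4]{blass}, and Farah \cite{farah} uses a
similar forcing indexed by a partial order. One direction of Theorem
\ref{criterion} adapts the proof of the lemma on Cohen extensions just
mentioned; see \cite[Lemma 2.2]{dow-hart}, where it is credited to Stepr\=ans.
The other direction is related to the proof that Hechler's family is maximal
\cite[Lemma 12]{blass}. None of these results is assumed below. We need only
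textbook facts on forcing, stationary sets and elementary submodels, as in
\cite{kunen}.

\section{Hechler's forcing for graphs}\label{forcing}

Fix a graph without loops on a set $I$ in the ground model $V$.

\begin{defn}\label{poset}
A condition $p\in P$ consists of a height $n_p\in\omega$, a finite domain
$F_p\subseteq I$, and sets $p(\alpha)\subseteq n_p$ for $\alpha\in F_p$. Let
$q\leq p$ if $n_q\geq n_p$, $F_q\supseteq F_p$, and
\begin{itemize}
\item[(i)] $q(\alpha)\cap n_p=p(\alpha)$ for all $\alpha\in F_p$,
\item[(ii)] $q(\alpha)\cap q(\beta)\subseteq n_p$ for all adjacent
$\alpha,\beta\in F_p$.
\end{itemize}
For $X\subseteq I$ let $P_X=\{p\in P:F_p\subseteq X\}$. The condition
$p\rest X\in P_X$ is obtained from $p$ by cutting the domain down to
$F_p\cap X$ and keeping the height.
\end{defn}

The map $p\mapsto p\rest X$ is order preserving, and $p\leq p\rest X$. If $X$
is countable, then so is $P_X$. Two conditions of equal height that agree on
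their common domain are both extended by their union. So $P$ is c.c.c.\ by the
$\Delta$-system lemma.

\begin{lemma}\label{amalgam}
Let $X,Z\subseteq I$ be such that no edge joins $X\setminus Z$ to
$Z\setminus X$. Suppose that $r\in P$, $q\in P_Z$ and $s\in P_X$ satisfy
\[ q\leq r\rest Z,\qquad s\leq r\rest X,\qquad s\leq q\rest X. \]
Then $r$, $q$ and $s$ have a common extension.
\end{lemma}

\begin{proof}
Note that $n_r\leq n_q\leq n_s$. Let $t$ be the condition with height $n_s$ and
domain $F_r\cup F_q\cup F_s$ that agrees with $s$ on $X$, with $q$ on
$Z\setminus X$, and with $r$ elsewhere. Then $t\leq t\rest X=s$. Clause (i) for
$t\leq q$ and for $t\leq r$ is immediate from the hypotheses, so we check (ii).

Let $\alpha,\beta\in F_q$ be adjacent. If both are in $X$, use
$s\leq q\rest X$. If, say, $\alpha\notin X$, then
$t(\alpha)=q(\alpha)\subseteq n_q$. Hence $t\leq q$.

Let $\alpha,\beta\in F_r$ be adjacent. If both are in $X$ or both are in $Z$,
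use $t\leq s\leq r\rest X$ or $t\leq q\leq r\rest Z$, respectively. Otherwise,
by the assumption on edges, one of them, say $\alpha$, is outside $X\cup Z$,
and $t(\alpha)=r(\alpha)\subseteq n_r$. Hence $t\leq r$.
\end{proof}

\begin{corollary}\label{restrict}
For every $X\subseteq I$, $P_X$ is a complete suborder of $P$. If $\dot x$ is a
$P_X$-name, $k\in\omega$ and $p\forces k\in\dot x$, then
$p\rest X\forces k\in\dot x$.
\end{corollary}

\begin{proof}
Elements of $P_X$ with a common extension $t\in P$ have the common extension
$t\rest X\in P_X$. By Lemma \ref{amalgam} with $Z=X$ and $s=q$, every
$q\in P_X$ below $p\rest X$ is compatible with $p$. Thus $P_X$ is a complete
suborder. If $p\forces k\in\dot x$, then no such $q$ can force $k\notin\dot x$,
which gives the second statement.
\end{proof}

\section{$\sigma$-subalgebras can be read off from the graph}

Let $G$ be $P$-generic over $V$. For $X\subseteq I$ in $V$ put
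\[ B_X=\Pom\cap V[G\cap P_X]. \]
By the c.c.c., nice names for subsets of $\omega$ are countable. So every
element of $B_X$ has a $P_Z$-name for some countable $Z\subseteq X$ in $V$.

For $\alpha\in I$ let
$x_\alpha=\bigcup\{p(\alpha):p\in G,\ \alpha\in F_p\}\in B_{\{\alpha\}}$, and
let $\dot x_\alpha$ be its canonical name. Any condition can be extended by
raising its height or by adding vertices with the value $\emptyset$. In
particular, (ii) shows that $x_\alpha\cap x_\beta$ is finite for adjacent
$\alpha$ and $\beta$.

\begin{thm}\label{criterion}
Let $X\subseteq I$ be in $V$. Then $B_X\leq_\sigma\Pom$ holds in $V[G]$ if and
only if every vertex in $I\setminus X$ has only countably many neighbors in
$X$.
\end{thm}

\begin{proof}
Passing to complements, $B_X\leq_\sigma\Pom$ says that every $x\subseteq\omega$
has the following property:
\begin{itemize}
\item[$(*)$] There is a countable family $U\subseteq B_X$ of supersets of $x$
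such that every $a\in B_X$ that is disjoint from $x$ is disjoint from some
$u\in U$.
\end{itemize}

Suppose first that every vertex outside $X$ has only countably many neighbors
in $X$, and let $x\subseteq\omega$. In $V$, choose a countable $Z\subseteq I$
and a $P_Z$-name $\dot x$ for $x$. Add to $Z$ all neighbors in $X$ of vertices
in $Z\setminus X$. Then $Z$ is still countable, and no edge joins
$X\setminus Z$ to $Z\setminus X$. For $p\in P_Z$ let
\[ u_p=\{k\in\omega:\exists q\in P_Z\,
   (q\leq p\ \wedge\ q\rest X\in G\ \wedge\ q\forces k\in\dot x)\}. \]
This definition refers to $G$ only through $G\cap P_X$, so $u_p\in B_X$.

\smallskip
{\em Claim.} The countable family $U=\{u_p:p\in G\cap P_Z\}$ witnesses $(*)$.
\smallskip

Let $p\in G\cap P_Z$ and $k\in x$. Some condition in $G$ below $p$ forces
$k\in\dot x$. By Corollary \ref{restrict}, its restriction to $Z$ witnesses
$k\in u_p$. Thus $x\subseteq u_p$.

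Now let $a\in B_X$ be disjoint from $x$. Take a $P_X$-name $\dot a$ for $a$ and
$r\in G$ forcing $\dot a\cap\dot x=\emptyset$, and put $p=r\rest Z\in G$.
Suppose that $k\in a\cap u_p$, and let $q$ witness $k\in u_p$. Since $k\in a$
and $q\rest X,\,r\rest X\in G$, some $s\in G\cap P_X$ below both $q\rest X$ and
$r\rest X$ forces $k\in\dot a$. By Lemma \ref{amalgam}, $r$, $q$ and $s$ have a
common extension. It forces both $k\in\dot a\cap\dot x$ and
$\dot a\cap\dot x=\emptyset$, which is absurd. So $a\cap u_p=\emptyset$, and
the claim is proved.

\smallskip
For the converse, let $\alpha\notin X$ have uncountably many neighbors in $X$,
and suppose that $U$ witnesses $(*)$ for $x_\alpha$. Each $u\in U$ has a
$P_{Z_u}$-name $\dot u$ with $Z_u\subseteq X$ countable. As $\omega_1$ is
preserved, $\alpha$ has a neighbor $\beta\in X\setminus\bigcup_{u\in U}Z_u$.
For some $m\in\omega$ the set $x_\beta\setminus m\in B_X$ is disjoint from
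$x_\alpha$, and hence from some $u\in U$. Choose $p$ with $\alpha,\beta\in F_p$
and height $k\geq m$ such that
\[ p\forces\ \dot x_\alpha\subseteq\dot u\ \wedge\
   \dot x_\beta\cap\dot u\subseteq m. \]
For $\gamma\in\{\alpha,\beta\}$ define $p_\gamma\leq p$ by raising the height
to $k+1$ and adding $k$ to $p(\gamma)$ only. Then $p_\alpha\forces k\in\dot u$.
Since $\alpha,\beta\notin Z_u$, we have $p_\alpha\rest Z_u=p_\beta\rest Z_u$.
So $p_\beta\forces k\in\dot u$ by Corollary \ref{restrict}. But also
$p_\beta\forces k\in\dot x_\beta$, contrary to the choice of $p$.
\end{proof}

\section{$\SEP(\Pom)$ can hold while $\IDP(\Pom)$ fails}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ satisfy CH. As in \cite{fuge}, split
$E=\{\delta<\omega_2:\cf(\delta)=\omega_1\}$ into disjoint stationary sets
$S_0$ and $S_1$, and for each $\alpha\in S_1$ pick a cofinal set
$L_\alpha\subseteq\alpha$ of order type $\omega_1$. Define a graph on
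$I=\omega_2$ by joining each $\alpha\in S_1$ to all elements of $L_\alpha$. Let
$G$ be generic for the corresponding forcing $P$, and work in $V[G]$. By the
c.c.c., cofinalities are preserved and $S_0$ and $S_1$ remain stationary.

For $\delta\leq\alpha<\omega_2$, the set of neighbors of $\alpha$ in $\delta$
is $L_\alpha\cap\delta$ if $\alpha\in S_1$, and is empty otherwise. It is
uncountable exactly when $\alpha=\delta\in S_1$. So Theorem \ref{criterion}
gives
\begin{equation}\label{dichotomy}
B_\delta\leq_\sigma\Pom\quad\Longleftrightarrow\quad\delta\notin S_1.
\end{equation}

It remains to realize these algebras as traces of elementary submodels. Since
nice names are countable, $B_\delta=\bigcup_{\xi<\delta}B_\xi$ for
$\delta\in E$, and $\Pom=\bigcup_{\xi<\omega_2}B_\xi$. Counting nice names with
the help of CH in $V$, we get $|B_\xi|\leq\aleph_1$ for $\xi<\omega_2$.

Let $\chi>\aleph_2$ be regular and let $Y\in[\calH_\chi]^{\aleph_1}$. Choose a
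continuous increasing chain $(M_\xi)_{\xi<\omega_2}$ of elementary submodels of
$\calH_\chi$ of size $\aleph_1$ such that
\[ Y\cup\omega_1\cup\{\Pom\}\subseteq M_0\qquad\text{and}\qquad
   B_\xi\cup\{M_\xi\}\subseteq M_{\xi+1}. \]
Each $\Pom\cap M_\xi$ is included in some $B_\eta$ with $\eta<\omega_2$. Hence
there is a club $C\subseteq\omega_2$ such that
$\Pom\cap M_\xi\subseteq B_\delta$ whenever $\xi<\delta\in C$.

Let $\delta\in C\cap E$. Both chains are continuous at $\delta$, so
$\Pom\cap M_\delta=B_\delta$. Moreover, $M_\delta\in\calM_\chi$. Indeed, a
countable subset of $M_\delta$ lies in some $M_\xi$ with $\xi<\delta$. There is
a bijection $f:\omega_1\to M_\xi$ in $M_\delta$, and the given set is covered
by $f[\gamma]\in M_\delta$ for some infinite $\gamma<\omega_1$.

Now apply \eqref{dichotomy}. For $\delta\in C\cap S_0$, the model $M_\delta$
includes $Y$ and satisfies $\Pom\cap M_\delta\leq_\sigma\Pom$, hence also
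$\Pom\cap M_\delta\leq_{sep}\Pom$. For $\delta\in C\cap S_1$, it contains
$\Pom$ and satisfies $\Pom\cap M_\delta\not\leq_\sigma\Pom$. Since $\chi$ and
$Y$ were arbitrary, $\SEP(\Pom)$ holds and $\IDP(\Pom)$ fails.
\end{proof}

\section{Conclusion}

Both halves of Theorem \ref{main} come from the equivalence in Theorem
\ref{criterion}, which holds for every graph over every ground model. The
forcing argument therefore never mentions ordinals, ladders or elementary
submodels, and CH serves only to bound the size of the algebras $B_\xi$. The
analysis of quotients in \cite{fuge} is replaced by Lemma \ref{amalgam}, where
the common extension is obtained by copying the given conditions. What
separates $\SEP$ from $\IDP$ is then visible in the ladder graph itself: among
the $\delta$ of cofinality $\omega_1$, stationarily many contain uncountably
many neighbors of an outside vertex, and stationarily many do not.

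\end{document}
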